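\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\cp}{\mathbb C\mathrm P}
\newcommand{\hp}{\mathbb H\mathrm P}
\newcommand{\e}{\mathrm{haut}}
\newcommand{\T}{\mathcal T}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Homotopy automorphism groups of $6$-manifolds]{The homotopy automorphism groups of homology $\mathbb C\mathrm P^3$'s and of other simply connected $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the isomorphism type of the group of self-homotopy equivalences of every simply connected homology $\cp^3$. This completes a computation of Kreck, Su and Zhu, and corrects it in the non-spin case. We also compute this group, up to two extensions, for all closed simply connected $6$-manifolds with torsion-free homology.
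\end{abstract}
\maketitle

\section{Introduction}

Let $\e(X)$ be the group of homotopy classes of self-equivalences of a space $X$, and $\e_0(X)$ the subgroup acting trivially on homology. The classical tool for computing these groups is the exact sequence of Barcus and Barratt \cite{BB58}; see \cite{Ba96} for the case of manifolds. It leaves a kernel and an extension to be determined. We solve both problems for simply connected homology $\cp^3$'s, that is, for closed smooth simply connected $6$-manifolds $M$ with $H_*(M)\cong H_*(\cp^3)$.

Choose generators $x\in H^2(M)$ and $y\in H^4(M)$ with $x^2=dy$, $d\ge0$, and define $l\in\z$ by
$$p_1(M)=4(d+6l)y\quad\text{($M$ spin)},\qquad p_1(M)=(d+48l)y\quad\text{($M$ non-spin)}.$$
By Wall \cite{Wall} and Jupp \cite{Jupp}, $M$ is determined by $w_2(M)$, $d$ and $l$, and it is spin when $d$ is odd. Its homotopy type does not depend on $l$, unless $M$ is spin and $d$ is even, where it depends exactly on the parity of $l$ (see \cite[Theorem 1.1]{KSZ}). The spin manifold with $l=0$ is the $S^2$-bundle $X_d$ over $S^4$ with clutching class $d\in\pi_3SO(3)$.

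Sawashita \cite{Sawa} described $\e(S^2\times S^4)$ as a split extension, and Yamaguchi \cite{Yama} obtained an exact sequence for $\e(X_d)$. Kreck, Su and Zhu \cite{KSZ} compared $\e(M)$ with the mapping class group and described it by exact sequences. They did not treat all the extension problems, and for $M$ spin with $d=0$ and $l$ odd the order of the group remained open.

Write $(a,b,\dots)$ for the greatest common divisor and $D_{2n}$ for the dihedral group of order $2n$, so that $D_2=\z/2$ and $D_4=(\z/2)^2$. For $4\mid n$, the central product $D_{2n}\circ D_8$ is the quotient of $D_{2n}\times D_8$ in which the two centres are identified.

\begin{thm}\label{thm:main}
Let $M$ be a simply connected homology $\cp^3$. Then $\e(M)\cong G$ if $d\ne0$, and $\e(M)\cong G\times\z/2$ if $d=0$, where $G$ is given by the following table.
$$\begin{array}{l|c|c}
M & n & G\\ \hline
d\text{ odd} & (3,d) & D_{2n}\\
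\text{non-spin} & (6,d/2) & D_{2n}\times\z/2\\
\text{spin, $8\mid d$ and $l$ even} & (12,d/2) & D_{2n}\circ D_8\\
\text{spin, $d$ even, all other cases} & (6,d/2) & D_{2n}\times(\z/2)^2
\end{array}$$
\end{thm}

In the open case just mentioned the group is $D_{12}\times(\z/2)^3$, of order $96$. The proof shows that $\e_0(M)$ is non-abelian exactly in the third row.

\begin{rem}
In the non-spin case our order is one quarter of that in \cite[Theorem 1.6]{KSZ}: the factor $\z/4$ there has to be deleted. The discrepancy can be tested on the quadric $SO(5)/(SO(3)\times SO(2))$, which is non-spin with $d=2$. As $\pi_6SO(5)=0$ and $\pi_5SO(3)=\z/2$, its sixth homotopy group has order at most $2$. The elementary bound \eqref{eq:bound} below gives $|\e_0|\le4$, whereas \cite{KSZ} gives $8$. Also, the condition $d\not\equiv0\pmod 8$ in \cite[Theorem 1.3]{KSZ} should read $d\equiv0\pmod8$, in accordance with \cite[Proposition 2.2]{KSZ}.
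\end{rem}

We obtain the orders from a theorem which holds for arbitrary Betti numbers. Let $M$ be any closed, smooth, oriented, simply connected $6$-manifold with torsion-free homology. Let $\T(M)$ be its Torelli group, formed by the isotopy classes of diffeomorphisms acting trivially on homology, and let $\psi_0\colon\T(M)\to\e_0(M)$ be the forgetful homomorphism.

Put $H=H^2(M)$ and $\Gamma=\mathrm{Hom}(\Sym^2H,\z)$. Fix a lift $c\in H$ of $w_2(M)$, with $c=0$ if $M$ is spin. The class $p=(p_1(M)+c^2)/2$ is integral and even. A class $z\in H_4(M)$ determines $\mu_z\in\Gamma$, by evaluation of cup products, and the integer $p_z=\langle p,z\rangle$. Set
$$L=\{(\mu_z,p_z)\mid z\in H_4(M)\},\qquad \Pi=(\Gamma\oplus2\z)/\bigl(L+(0\oplus24\z)\bigr).$$
Let $Q$ be the group of pairs $(\phi,\lambda)$, where $\phi$ is an integral symmetric bilinear form on $\Sym^2H$, $\lambda\in\Gamma$, and $\phi(s,s)\equiv\lambda(s)\pmod 2$ for all $s$. Let $R\subset Q$ be generated by the following elements.
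\begin{itemize}
\item[(R1)] The pairs for which $\phi(x_1x_2,x_3x_4)$ is symmetric in the $x_i\in H$ and for which there is $\varepsilon\in\{0,1\}$ such that
$$\lambda(w)\equiv\phi(w,w+c^2)+\varepsilon\langle2x^3-px,[M]\rangle\pmod{24}$$
for all $x\in H$, where $w=x^2+cx$. We allow $\varepsilon=1$ only if $M$ is spin.
\item[(R2)] $(\mu_z\otimes\gamma+\gamma\otimes\mu_z,\ p_z\gamma)$ for $z\in H_4(M)$ and $\gamma\in\Gamma$.
\item[(R3)] $(\mu_z\otimes\mu_z,\ (1+p_z)\mu_z)$ for $z\in H_4(M)$.
\end{itemize}

\begin{thm}\label{thm:general}
Let $M$ be a closed, smooth, simply connected $6$-manifold with torsion-free homology.
\begin{enumerate}
\item The quotient $\e(M)/\e_0(M)$ consists of the automorphisms of the graded ring $H^*(M)$ which fix $w_2(M)$ and change $p_1(M)$ by $24b$, for some $b\in H^4(M)$ whose reduction mod $2$ is a square.
\item There is an exact sequence
$$1\to\im\psi_0\to\e_0(M)\to\{a\in H^2(M;\z/2)\mid a^2=0\}\to0.$$
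\item There is a central extension
$$0\to Q/R\to\im\psi_0\to H^3(M)\otimes\Pi\to0.$$
It is the only one whose class is invariant under $\mathrm{Sp}(H^3(M))$ and in which lifts of $u\otimes(\gamma,m)$ and $u'\otimes(\gamma',m')$ have commutator
$$\langle uu',[M]\rangle\,(\gamma\otimes\gamma'+\gamma'\otimes\gamma,\ m'\gamma+m\gamma').$$
\end{enumerate}
\end{thm}

Thus $\im\psi_0$ is determined completely. In this generality we do not determine the extensions in (1) and (2). The following case includes all complete intersections of complex dimension $3$.

\begin{cor}\label{cor}
Let $M=N\#g(S^3\times S^3)$, where $N$ is a simply connected homology $\cp^3$ with $d\neq0$. Then $|\e_0(M)|=(12d)^{2g}|\e_0(N)|$. If $(d,6)=1$, then $\e_0(M)\cong(\z/12d)^{2g}$. For the quintic threefold this group is $(\z/60)^{204}$.
\end{cor}

Part (1) of Theorem \ref{thm:general} is a form of the known homotopy classification \cite{Zh}. The strategy for (2) and (3), passing from diffeomorphisms to homotopy equivalences by surgery, is that of \cite{KSZ}. The invariants of diffeomorphisms that we use come from Kreck \cite{Kre18} and Kreck--Su \cite{KrSu}. Hu and Liu \cite{HL} recently extended them to compute the mapping class group relative to a disk for arbitrary $b_2$. In \S\ref{sec:torelli} we adapt these methods. We include proofs, because we need the invariants without a fixed disk, and because our answer differs from that of \cite{KSZ}. Theorem \ref{thm:general} is proved in \S\ref{sec:forget}. In \S\ref{sec:main} we solve the extension problems for homology $\cp^3$'s by constructing cell complexes with involutions.

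\section{Invariants of the Torelli group}\label{sec:torelli}

In this section and the next, $M$ is as in Theorem \ref{thm:general}.

\subsection{Characteristic numbers}
Let $P=K(H_2(M),2)$, so that $H^*(P)=\Sym^*H$ and $H_4(P)=\Gamma$. The group $\Gamma$ is generated by the forms $e\otimes e$ with $e\in H_2(M)$. Write $\Lambda_c$ for the complex line bundle with Chern class $c$.

A \emph{$B_0$-manifold} is an oriented manifold $W$ with a map to $P$ and a spin structure on $TW\oplus\Lambda_c$; here $B_0\simeq P\times B\mathrm{Spin}$. The spin class $p\in H^4(W)$ of this bundle satisfies $2p=p_1(W)+c^2$ and reduces to the Wu class $v_4=w_4+w_2^2$. Together with the map to $P$ it defines a class $\ell\in H^4(W;\Gamma\oplus\z)$. If $W$ is closed of dimension at most $7$, then $v_4=0$, so $\ell$ takes values in $\Gamma\oplus2\z$. By definition $L=\ell(H_4(M))$.

Put $B=B_0\times K(L,4)$. Thus a $B$-manifold carries in addition a class $y\in H^4(W;L)$, and on $M$ we take $y=\ell$. Kreck \cite[Theorem 6]{Kre18} proved that $\Omega_7(B)=0$, for all ranks of $H$ and $L$ and all $w_2$. The class $\delta=\ell-y$ has components $\alpha_s\in H^4(W)$, for $s\in\Sym^2H$, and $\beta\in H^4(W)$. The last one reduces to $v_4$. For a compact $8$-dimensional $B$-manifold with $\delta|_{\partial W}=0$ define
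$$\Phi(W)=(\phi,\lambda)\in Q,\qquad\phi(s,t)=\alpha_s\cdot\alpha_t,\quad\lambda(s)=\alpha_s\cdot\beta.$$
The products are evaluated after lifting one factor to $H^4(W,\partial W)$, and do not depend on the lift. They are additive under gluing along boundary components.

Let $R'\subset R$ be generated by (R2), (R3) and the elements (R1) with $\varepsilon=0$.

\begin{lem}\label{lem:closed}
The set of values of $\Phi$ on closed $B$-manifolds is $R'$. If $M$ is spin and $W_\eta$ bounds $M\times S^1$, where $S^1$ has the non-bounding spin structure, then $R=R'\cup(R'+\Phi(W_\eta))$.
\end{lem}

\begin{proof}
\emph{The contribution of $y$.} Let $W$ be closed, and let $W^0$ be the same $B_0$-manifold with $y=0$. Write $y=\sum y_i\otimes(\mu_i,p_i)$ in a basis of $L$. Then $\Phi(W)-\Phi(W^0)$ is a linear function of the forms $\gamma_i=\langle y_i\cup-,[W]\rangle\in\Gamma$ and of the numbers $y_i\cdot y_j$ and $y_i\cdot p$. These satisfy $y_i\cdot y_i\equiv y_i\cdot p\pmod2$.

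The lattice of numbers satisfying this congruence is generated by those of $\hp^2$ with $y=-p\otimes(\mu_z,p_z)$, and the value of $\Phi$ on this manifold is (R3). The form $\gamma_i$ contributes $-(\mu_i\otimes\gamma_i+\gamma_i\otimes\mu_i,p_i\gamma_i)$, which is (R2). To realize $\gamma_i=e\otimes e$, take $\cp^4$ if $c(e)$ is odd and the quadric in $\cp^5$ if $c(e)$ is even. Map a line to $e$, let $y_i$ be dual to a plane, and let the other $y_j$ vanish. So the differences $\Phi(W)-\Phi(W^0)$ generate exactly the span of (R2) and (R3).

\emph{The case $y=0$.} Now $\phi$ is given by the image $q\in H_8(P)$ of $[W]$. With $w=x^2+cx$, the index theorem says that
\begin{equation}\label{eq:index}
\langle(e^x-1)e^{c/2}\hat A(W),[W]\rangle=\tfrac1{24}\bigl(\phi(w,w+c^2)-\lambda(w)\bigr)
\end{equation}
is an integer. This is (R1) with $\varepsilon=0$.

Conversely, let $(\phi,\lambda)$ satisfy this condition, with $\phi$ given by $q\in H_8(P)$. The third difference at $0$ of the right side of \eqref{eq:index}, as a function of $x$, is $\frac12q(x_1x_2x_3(x_1+x_2+x_3+c))$. So $q$ annihilates $(Sq^2+c)H^6(P;\z/2)$. This means that $d_2q=0$ in the Atiyah--Hirzebruch spectral sequence for $\Omega_*(B_0)$ \cite{Te93}. The higher differentials on $q$ have zero target, so $q$ is realized by a closed manifold. After subtracting it we may assume $\phi=0$.

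Then $\lambda=12\gamma$ with $\gamma(x^2)\equiv\gamma(cx)\pmod 2$. If $c=0$, such $\gamma$ are generated by the forms $e\otimes e'+e'\otimes e$. Otherwise they are generated by the forms $j\,e\otimes e$ with $j\equiv c(e)\pmod2$. Indeed these span $2\Gamma$, and modulo $2$ one uses $e=e_1$, $e_1+e_i$ and $e_1+e_i+e_k$, in a basis in which only $c(e_1)$ is odd.

Let $Y$ be a closed oriented $6$-manifold over $P$, and let $u\in H^2(Y)$ satisfy $w_2(Y)\equiv c+u$. Let $t$ generate $H^2(\cp^2)$. A submanifold of $Y\times\cp^2$ dual to $u+3t$ is a $B_0$-manifold with $\phi=0$ and
$$\lambda(s)=\tfrac12\langle s(3t^2-(u+3t)^2)(u+3t),[Y\times\cp^2]\rangle=-12\langle su,[Y]\rangle.$$
We get $e\otimes e'+e'\otimes e$ from $Y=\cp^2\times\cp^1$ with $u$ the generator of the first factor. We get $j\,e\otimes e$ from $Y=\cp^3$ with $u$ equal to $j$ times the generator. This proves the first claim.

\emph{The manifold $W_\eta$.} Put $Z=W_\eta\cup(M\times D^2)$, and let $h\in H^2(Z)$ be dual to $M\times0$, so that $h^2=0$. The spin structure on $W_\eta$ extends to $TZ\oplus\Lambda_h$, whose spin class $p$ reduces to $v_4(Z)$. Define $\Phi(Z)$ using this class. Then $\Phi(Z)=\Phi(W_\eta)$, since $\delta$ vanishes on $M\times D^2$. The first step gives $\Phi(Z)-\Phi(Z^0)\in R'$. For $\Phi(Z^0)=(\phi,\lambda)$, the number
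$$\langle(e^x-1)e^{h/2}\hat A(Z),[Z]\rangle=\tfrac1{24}\bigl(\phi(x^2,x^2)-\lambda(x^2)+\langle2x^3-px,[M]\rangle\bigr)$$
is an integer, so $\Phi(Z^0)$ satisfies (R1) with $\varepsilon=1$. By the index theorem on $M$, $12$ divides $\langle2x^3-px,[M]\rangle$. Hence the sum and the difference of two elements with $\varepsilon=1$ lie in $R'$.
\end{proof}

\subsection{Mapping tori}
Let $E$ be an $M$-bundle with monodromy in $\T(M)$ over a circle or a connected surface with non-empty boundary. Call the base $F$. Then $E$ has torsion-free homology, $H^2(E)\cong H$, and there is an exact sequence
$$0\to H_4(M)\to H_4(E)\to H_1(F)\otimes H_3(M)\to0.$$
The $B_0$-structure of $M$ extends to $E$, and the spin structures form a torsor over $H^1(F;\z/2)$. For the mapping torus $M_f$, the class $\ell$ induces the \emph{variation}
$$\var(f)\in\mathrm{Hom}(H_3(M),(\Gamma\oplus2\z)/L)=H^3(M)\otimes(\Gamma\oplus2\z)/L.$$
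Taking $F$ to be a pair of pants shows that $\var$ is a homomorphism.

If $\var(f)=0$, give $M_f$ the $B$-structure with $y=\ell$, choose a nullbordism $W$, and put $\Phi(f)=\Phi(W)\in Q/R$. For a fixed spin structure, $\Phi(W)$ is well defined modulo $R'$. If $M$ is spin, the bundle over a pair of pants with monodromies $f$ and $\id$ shows that changing the spin structure adds $\Phi(W_\eta)$. If $M$ is non-spin, choose $e\in H_2(M)=H^1(M_f;\pi_2P)$ with $c(e)$ odd. The corresponding self-homotopy of $M_f\to P$ rotates $\Lambda_c$ an odd number of times along the base. It therefore interchanges the two spin structures, and both give the same value modulo $R'$.

So $\Phi\colon\ker\var\to Q/R$ is well defined, and \emph{every representative in $Q$ of $\Phi(f)$ is realized by some $W$}. The pair of pants shows that $\Phi$ is a homomorphism, since $\delta$ vanishes on the whole bundle. Let $g$ be a diffeomorphism acting on $H$ by $\pm1$. The diffeomorphism $M_{gfg^{-1}}\cong M_f$ preserves $\ell$, and therefore
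\begin{equation}\label{eq:conj}
\Phi(gfg^{-1})=\deg(g)\,\Phi(f).
\end{equation}

\begin{prop}\label{prop:inj}
If $\var(f)=0$ and $\Phi(f)=0$, then $f$ is homotopic to the identity.
\end{prop}

\begin{proof}
We follow the proof of \cite[Theorem 5]{Kre18}. Choose $W$ with $\Phi(W)=0$, and add copies of $\pm\hp^2$ with $y=0$ so that $\beta\cdot\beta=0$. By surgery make $W\to B$ $4$-connected. Then $M\to W$ is $3$-connected and $H_3(W)=0$. By duality $H_*(W,M)$ is free and concentrated in degree $4$, and we have an exact sequence
$$0\to H_4(M)\to H_4(W)\to H_4(W,M)\to H_3(M)\to0.$$
As $H^3(W)=0$, the group $H_4(\partial W)$ injects into $H_4(W)$. As $H_3(\partial W)$ is free, the intersection form on $J=H_4(W)/H_4(\partial W)$ is unimodular. The class $\beta$ is characteristic, so the signature is divisible by $8$. Make it zero by boundary connected sum with $E_8$-plumbings, which does not change $\partial W$ up to homeomorphism.

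The components of $\delta$ span an isotropic subgroup of $J^*\cong J$. By Witt's theorem over $\mathbb Q$ it lies in a Lagrangian of $J$. Let $U\subset H_4(W)$ be the preimage of this Lagrangian. Since $\delta(U)=0$, the groups $U$ and $H_4(M)$ have the same image in $H_4(B)$. Hence $U=H_4(M)\oplus U'$, where $U'$ maps to zero in $H_4(B)$. The group $U'$ is isotropic of rank $\frac12\mathrm{rk}\,J+b_3(M)$, so it embeds in $H_4(W,M)$ as a summand of half rank.

Its elements come from $H_5(B,W)=\pi_5(B,W)$. So a basis of $U'$ is represented by disjoint embedded spheres whose normal bundles are stably trivial with Euler number zero, and hence trivial. For a parallel fibre $M'$, the summand $U'$ is its own annihilator under the duality between $H_4(W,M)$ and $H_4(W,M')$. Surgery on the spheres therefore gives a simply connected $W'$ with $H_*(W',M)=0$. The inclusion $i\colon M\to W'$ is a homotopy equivalence. It factors through $M_f$, so $i\circ f\simeq i$.
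\end{proof}

\subsection{Dehn twists}
\begin{prop}\label{prop:onto}
The homomorphisms $\var$ and $\Phi$ are surjective.
\end{prop}

\begin{proof}
Every element of $\pi_3(M)$ is the core of an embedding $j$ of $S^3\times D^3=DT^*S^3$. Let $t_j$ be the Picard--Lefschetz twist along $j$. Its mapping torus bounds the Lefschetz fibration $W_j$, obtained from $M\times D^2$ by attaching a $4$-handle along the core. The image of $\pi_3SO(3)$ in $\pi_3SO$ has index $2$. So reframing $j$ changes the value of $p$ on a cycle running once over the handle by an arbitrary even number.

Identify $\Gamma$ with $\pi_3$ of a wedge of $2$-spheres representing a basis of $H_2(M)$, and let the core represent $\gamma\in\Gamma$. Then $t_j\in\T(M)$ and $H_4(W_j)=H_4(M)\oplus\z v$. By duality $v\cdot v=\pm1$, and $\ell(v)=(\gamma,m)$ with $m$ an arbitrary odd number. The group $H_4(\partial W_j)$ maps into the radical $H_4(M)$, so $\var(t_j)=0$. Putting $y(v)=0$ gives $\Phi(t_j)=\pm(\gamma\otimes\gamma,m\gamma)$. These elements generate $Q$.

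Now let the core of $j$ be dual to a primitive $u\in H^3(M)$, and let the core of $j'$ differ from it by $\gamma$. Then $f=t_{j'}t_j^{-1}\in\T(M)$, and $M_f$ bounds the manifold $W$ obtained by attaching both handles. Their difference gives $v\in H_4(W)$ with $\ell(v)=(\gamma,m)$. Intersecting with the cocores shows that a class in $H_4(M_f)$ over $h\in H_3(M)$ maps to $\pm u(h)v$ modulo $H_4(M)$. So $m$ is even and $\var(f)=\pm u\otimes(\gamma,m)$. Both $\gamma$ and the even number $m$ are arbitrary.
\end{proof}

\section{The forgetful homomorphism}\label{sec:forget}

We use the classification of our manifolds in the following form \cite{Wall,Jupp,Zh}; see also \cite[Theorem 3.1]{HL}. Every isomorphism of cohomology rings preserving $w_2$ and $p_1$ is induced by a diffeomorphism. Moreover $M\cong N\#g(S^3\times S^3)$ with $H_3(N)=0$. Recall that $\pi_i(G/O)$ is $0,\z/2,0,\z,0,\z/2,0$ for $i=1,\dots,7$, and that $\pi_4(G/O)\to\pi_4(BO)$ is multiplication by $24$.

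\begin{prop}\label{prop:kernel}
The group $\var(\ker\psi_0)$ consists of the elements $u\otimes(0,24)$ with $u\in H^3(M)$, and $\ker\psi_0\cap\ker\var=\ker\Phi$.
\end{prop}

\begin{proof}
By the $h$-cobordism theorem and Cerf's theorem \cite{Cerf}, the structure group $\mathscr S_\partial(M\times I)$ maps onto $\ker\psi_0$. It lies in the surgery exact sequence
$$L_8(\z)\to\mathscr S_\partial(M\times I)\to[M,\Omega(G/O)]\to0.$$
By obstruction theory $[M,\Omega(G/O)]$ injects into $H^3(M)$. The injection is onto, because $H^3(M)$ is generated by classes pulled back from $S^3$.

Let $f$ come from a structure with normal invariant $u\in H^3(M)$. Under the resulting equivalence $M_f\simeq M\times S^1$, the classes $p$ differ by $\pm24u$ times the generator of $H^1(S^1)$, and the maps to $P$ agree. So $\var(f)=\pm u\otimes(0,24)$.

This element vanishes exactly for $u\in mH^3(M)$, for some $m\ge0$. The image of $L_8(\z)$ is killed by $\Phi$, since the mapping tori bound boundary connected sums of $M\times D^2$ with plumbings. So $\Phi$ induces a homomorphism $mH^3(M)\to Q/R$. By the classification and \eqref{eq:conj} it is invariant under $\mathrm{Sp}(H^3(M))$. The standard representation of $\mathrm{Sp}_{2g}(\z)$ has zero coinvariants, so this homomorphism vanishes. Thus $\ker\psi_0\cap\ker\var\subset\ker\Phi$. Proposition \ref{prop:inj} gives the other inclusion.
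\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $M_0$ be $M$ with an open disk removed. We have $L_7(\z)=0$, $\pi_5(G/O)=0$ and $\pi_6(G/O)\cong L_6(\z)$. So the normal invariant gives a bijection $\mathscr S(M)\to[M_0,G/O]$.

The first $k$-invariant of $G/O$, like that of $G/PL$, is the integral Bockstein of $Sq^2$ \cite[Chapter 4]{MM}. Its $4$-type is therefore the homotopy pullback of $Sq^2\colon K(\z/2,2)\to K(\z/2,4)$ and the reduction $K(\z,4)\to K(\z/2,4)$. Since $H^4(M)$ is torsion-free, we obtain
$$\mathscr S(M)\cong\{(a,b)\in H^2(M;\z/2)\times H^4(M)\mid b\equiv a^2\bmod2\}.$$
The universal class $b$ generates $H^4(G/O)\cong\z$ and takes the value $2$ on a generator of $\pi_4$, where $p_1$ takes the value $\pm48$. With a suitable sign of $b$, a structure $h\colon M'\to M$ thus satisfies $p_1(M')=h^*(p_1(M)+24b)$.

This shows that the condition in (1) is necessary. Conversely, let $\theta$ be a ring automorphism fixing $w_2$, with $\theta^{-1}p_1=p_1+24b$ and $b\equiv a^2$. Choose $h$ with invariants $(a,b)$. Then $\theta\circ(h^*)^{-1}$ is induced by a diffeomorphism $g\colon M\to M'$. The self-equivalence $hg$ induces $\theta$ and has invariants $(a,b)$. This proves (1).

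For $f\in\e(M)$ let $\kappa(f)$ be the invariant $a$ of the structure $f$. The composition formula for normal invariants \cite{MTW} gives $\kappa(fg)=\kappa(f)+(f^{-1})^*\kappa(g)$. On $\e_0(M)$ we have $b=0$, so there $\kappa$ is a homomorphism with kernel $\im\psi_0$. The case $\theta=\id$ above shows that its image is $\{a\mid a^2=0\}$. This proves (2).

Propositions \ref{prop:onto} and \ref{prop:kernel} give the exact sequence in (3). By \eqref{eq:conj} it is central and its class is invariant under $\mathrm{Sp}(H^3(M))$. Let $E$ be the bundle over a punctured torus $F$ with monodromies $f,g\in\T(M)$, and extend $y$ from $M$ to $E$. Then $\delta$ lies in $H^1(F)\otimes H^3(M)\otimes(\Gamma\oplus\z)$, and its two components lift $\var(f)$ and $\var(g)$. It vanishes on $\partial E=M_{[f,g]}$, so $\Phi([f,g])=\Phi(E)$. Multiplying in the Serre spectral sequence gives the stated commutator, up to a global sign which we absorb in the identification of the kernel.

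Two central extensions with the same commutators differ by an element of
$$\mathrm{Ext}(H^3(M)\otimes\Pi,Q/R)=H_3(M)\otimes\mathrm{Ext}(\Pi,Q/R).$$
This group has no non-zero invariants under $\mathrm{Sp}(H^3(M))$, which gives uniqueness.
\end{proof}

\section{Determination of $\e(M)$}\label{sec:main}

From now on $M$ is a simply connected homology $\cp^3$. The letters $x$ and $y$ again denote generators of its cohomology, $\langle xy,[M]\rangle=1$, and $n$ is as in Theorem \ref{thm:main}.

\subsection{The order}
\begin{lem}\label{lem:order}
The group $\im\psi_0$ is $\z/2\times\z/n$ if $M$ is spin and $d$ is even, and $\z/n$ otherwise. Its index in $\e_0(M)$ is $1$ for odd $d$ and $2$ for even $d$. The quotient $\e(M)/\e_0(M)$ is $\z/2$ for $d\ne0$ and $(\z/2)^2$ for $d=0$.
\end{lem}

\begin{proof}
The last two claims follow from Theorem \ref{thm:general}, since for $d=0$ reversing the sign of $y$ changes $p_1$ by a multiple of $48$. It remains to compute $Q/R$, where $Q=\{(\phi,\lambda)\in\z^2\mid\phi\equiv\lambda\bmod2\}$. For the generator $z$ dual to $y$ we have $\mu_z=d$.

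Let $M$ be spin, so that $p_z=2d+12l$. For $\varepsilon=0$, condition (R1) reads $m^2\lambda\equiv m^4\phi\pmod{24}$ for all $m$. Equivalently, $\phi$ is even and $\lambda\equiv\phi\pmod{24}$. The quotient by these elements is $\z/2\times\z/12$, with coordinates $(\phi,(\lambda-\phi)/2)$. In these coordinates (R2) gives $(0,6l)$. Modulo this element, (R3) for $mz$ gives $(md,md(md+1)/2)$. Condition (R1) with $\varepsilon=1$, evaluated at $x$ and $2x$, gives $(d,6l)$. So $Q/R$ is $\z/(3,d)$ for odd $d$, and $\z/2\times\z/(12,d/2,6l)$ for even $d$.

Let $M$ be non-spin and $c=x$, so that $p_z=d+24l$. Condition (R1) reads $j\lambda\equiv j(j+1)\phi\pmod{24}$ for all $j=m(m+1)$. As $24\mid j(j-2)$, this is equivalent to $\lambda\equiv3\phi\pmod{12}$. The quotient is $\z/6$, with coordinate $(\lambda-3\phi)/2$. Now (R2) gives $d/2$, and (R3) gives multiples of $d/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
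Neither $Q/R$ nor the quotient in Theorem \ref{thm:general}(2) depends on $g$, and both vanish if $(d,6)=1$. The group $\Pi$ is an extension of $\z/d$ by $\z/12$. The quintic has $d=5$ and $b_3=204$.
\end{proof}

By the classification, $M$ has a diffeomorphism sending $(x,y)$ to $(-x,y)$. By \eqref{eq:conj} it inverts $\im\psi_0$. This proves Theorem \ref{thm:main} for odd $d$. \emph{We assume from now on that $d$ is even.}

\subsection{Involutions}
Let $\eta$ denote the Hopf map and its suspensions. We have $M\simeq K\cup e^6$ with $K=S^2\cup_{d\eta}e^4$. Put $C=S^3\cup_de^4$. Let $\iota\colon C\to K$ be the Hopf map on $S^3$ and the identity on the $4$-cell, and let $q\colon K\to S^4$ be the collapse. Write $\eta^3\in\pi_5(K)$ for the image of the generator of $\pi_5(S^2)$.

\begin{prop}\label{prop:inv}
\begin{enumerate}
\item There is $\zeta\in\iota_*\pi_5(C)$ with $q_*\zeta=\eta$. The torsion subgroup of $\pi_5(K)$ is $\langle\eta^3,\zeta\rangle$, and $\langle\eta^3\rangle$ has index $2$ in it.
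\item Every complex $K\cup e^6$ is homotopy equivalent to a complex with an involution acting by $-1$ on $H_2$ and by $+1$ on $H_4$.
\end{enumerate}
\end{prop}

For spin manifolds, (2) also follows from the conjugations of Olbermann \cite{Olb}, which are used in \cite{KSZ}.

\begin{proof}
Let $S^{a,b}$ be the one-point compactification of $\mathbb R^a\times\mathbb R^b$ with the involution $(1,-1)$, and let $\Sigma$ add a trivial coordinate. The Hopf map $S(\mathbb C^2)\to\cp^1$ is equivariant for complex conjugation and also for $\mathrm{diag}(1,-1)$. This gives based equivariant maps
$$h\colon S^{1,2}\to S^{1,1},\qquad h'\colon S^{1,2}\to S^{0,2},\qquad k=h\wedge\id_{S^{0,1}}\colon S^{1,3}\to S^{1,2}.$$
Let $\epsilon$ be the self-map of $S^{1,2}=S^{1,1}\wedge S^{0,1}$ which applies the involution to the first factor. It has degree $-1$. As $h$ is equivariant, $\epsilon k=k\epsilon'$, where $\epsilon'$ reverses two of the sign coordinates of $S^{1,3}$. Rotating their plane gives an equivariant homotopy $\epsilon k\simeq k$.

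Identify $S^{1,2}$ with $SU(2)$, where the involution is entrywise conjugation, and put
$$\varphi(u)=\bigl(u\cdot\epsilon(u)^{-1}\bigr)^{d/2}.$$
This is an equivariant map of degree $d$, and $\varphi k$ is equivariantly null-homotopic. Take $C$ and $K$ to be the mapping cones of $\varphi$ and $h\varphi$. Then three classes in $\pi_5(K)$ are represented by based equivariant maps $S^{2,3}\to K$:
\begin{itemize}
\item the composite $\zeta$ of $\iota$ with the coextension $\Sigma S^{1,3}\to C$ of $k$ defined by the null-homotopy, for which $q_*\zeta=\eta$;
\item $\eta^3=h\circ\Sigma h'\circ\Sigma k$;
\item the attaching map $\omega$ of the top cell $D(\mathbb C^2)\times D(\mathbb C)$ of the complex $\cp^1\cup(D(\mathbb C^2)\times\cp^1)\simeq X_d$, glued by $(u,z)\mapsto\varphi(u)z$.
\end{itemize}
Since $\pi_6(X_d)$ is finite, there are exact sequences
$$0\to\z\omega\to\pi_5(K)\to\pi_5(X_d)\to0,\qquad\pi_5(S^2)\to\pi_5(X_d)\to\pi_5(S^4).$$
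So the three classes generate $\pi_5(K)$. As $\pi_5(C)$ is finite, (1) follows. Equivariant maps from $S^{2,3}$ can be added and inverted along a trivial coordinate. Hence every attaching map of a $6$-cell is homotopic to an equivariant one, which gives (2).
\end{proof}

\subsection{Pinch maps}
For $\alpha\in\pi_6(K)$ let $f_\alpha$ be the composite $M\to M\vee S^6\to M$ of the pinch map with $(\id,\alpha)$. We use the following standard facts \cite{BB58,Ba96}. The class $f_\alpha$ depends only on the image of $\alpha$ in $\pi_6(M)$. The map $\alpha\mapsto f_\alpha$ is a homomorphism onto the kernel $\mathcal N$ of the restriction $\e(M)\to\e(K)$. For $g\in\e(M)$,
\begin{equation}\label{eq:pinch}
gf_\alpha g^{-1}=f_{\deg(g)g_*\alpha}.
\end{equation}

An element of $\e_0(K)$ differs from the identity on the $4$-cell by a class in $\pi_4(K)$ with zero Hurewicz image. Such a class comes from $\pi_4(S^2)=\z/2$. So $\e_0(K)=\{\id,\rho\}$, where $\rho$ is the composite of $K\to K\vee S^4$ with $(\id,\eta^2)$. In particular,
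\begin{equation}\label{eq:bound}
|\e_0(M)|\le2|\mathcal N|\le2|\pi_6(M)|.
\end{equation}
Since $\zeta$ has finite order, its image in $\pi_5(K\vee S^4)=\pi_5(K)\oplus\pi_5(S^4)\oplus\z$ is $(\zeta,\eta,0)$. Hence
\begin{equation}\label{eq:rho}
\rho_*\zeta=\zeta+\eta^3.
\end{equation}

Let $\nu$ generate $\pi_6(S^3)\cong\z/12$, so that $\xi=\eta\nu$ generates $\pi_6(S^2)$ and $\eta^4=6\xi$ \cite{Toda}. Put $\mathbf a=f_\xi$ and $\mathbf e=f_{\zeta\eta}$. For $M=X_d$ such maps were considered in \cite[Proposition 1.2]{KSZ}.

\begin{lem}\label{lem:pinch}
We have $\mathbf a\in\im\psi_0$, $\mathbf e\notin\im\psi_0$ and $\mathbf e^2=1$. Every conjugate of $\mathbf e$ in $\e(M)$ equals $\mathbf e$ or $\mathbf e\mathbf a^6$.
\end{lem}

\begin{proof}
Clearly $2\zeta\eta=0$. A self-equivalence of $K$ preserves the torsion of $\pi_5(K)$ and its subgroup $\langle\eta^3\rangle$. It therefore sends $\zeta$ to $\zeta$ or $\zeta+\eta^3$, and the last claim follows from \eqref{eq:pinch}.

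For the first two claims it suffices to show that $\kappa(f_\alpha)=q_*\alpha\in\pi_6(S^4)=\z/2$ whenever $\alpha=\iota\alpha'$ with $\alpha'\in\pi_6(C)$. Let $S\subset M$ be an embedded sphere generating $H_2(M)$. Then $\kappa(f_\alpha)$ is the Arf invariant of the normal map $f_\alpha^{-1}(S)\to S$.

In general position, $C\to M$ meets $S$ in an odd number of points of the $4$-cell. So $f_\alpha^{-1}(S)$ consists of a copy of $S$ and the preimages under $\alpha'$ of these points. With its Pontrjagin--Thom framing, each such surface $F$ has Arf invariant $q_*\alpha$. The framing given by the normal map differs from this one by a map $F\to SO$. That map compares two trivializations of the stable normal bundle of $M$ along $F$: the one coming from the pinched disk, and the one pulled back from the image point. As $C$ is $2$-connected, every bundle on it is spin. So both trivializations are compatible with the unique spin structure over the disk. Thus $F\to SO$ lifts to $\mathrm{Spin}$, and the Arf invariant is unchanged.
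\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{The case $4\mid n$.} Here $8\mid d$, and we may take $M=X_d$. The homotopy sequence of the bundle shows that $\xi$ and $\zeta\eta$ generate $\pi_6(X_d)$. Its boundary map sends $\Sigma\nu$ to $d\xi$, and $(12,d)=n$, so $n\xi=0$. By Lemma \ref{lem:order}, $|\e_0(M)|=4n$. So \eqref{eq:bound} forces
$$\mathcal N=\langle\mathbf a\rangle\times\langle\mathbf e\rangle\cong\z/n\times\z/2.$$

Let $\mathbf r$ be the bundle automorphism supported over a disk in $S^4$ and given there by the generator of $\pi_4SU(2)=\z/2$. Then $\mathbf r^2=1$ and $\mathbf r|_K\simeq\rho$, so $\mathcal N$ and $\mathbf r$ generate $\e_0(M)$. By \eqref{eq:pinch} and \eqref{eq:rho}, $\mathbf r$ commutes with $\mathbf a$, and
$$\mathbf r\mathbf e\mathbf r^{-1}=\mathbf e\mathbf a^6=\mathbf e\mathbf a^{n/2}.$$
Hence $\langle\mathbf e,\mathbf r\rangle\cong D_8$, with centre generated by $\mathbf a^{n/2}$.

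The fibrewise antipodal map $\mathbf c$ is an involution of degree $-1$ commuting with $\mathbf r$. Write $X_d=E/U(1)$, with $E$ a principal $SU(2)$-bundle. Then $\mathbf c$ is covered by a right translation of $E$, so it acts trivially on $\pi_6(X_d)=\pi_6(E)$. By \eqref{eq:pinch} it inverts $\mathbf a$ and commutes with $\mathbf e$. So $\langle\mathbf a,\mathbf c\rangle\cong D_{2n}$ commutes with $\langle\mathbf e,\mathbf r\rangle$ and has the same centre. Together they generate a group of order $8n$, which is therefore $D_{2n}\circ D_8$. For $d\ne0$ this is all of $\e(M)$.

For $d=0$ let $\mathbf s=\id\times(-\id)$ on $S^2\times S^4$. It has degree $-1$, acts trivially on $\pi_6$, and commutes with $\mathbf c$ and, up to homotopy, with $\mathbf r$. So $\mathbf c\mathbf s$ is a central involution. It acts by $-1$ on $H_4$ and provides the extra factor $\z/2$.

\smallskip
\emph{The case $n\mid6$.} By Lemmas \ref{lem:order} and \ref{lem:pinch}, $\mathbf a^6=1$ and $\mathbf e$ is central in $\e(M)$. Thus
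$$\e_0(M)=\im\psi_0\times\langle\mathbf e\rangle=T\times A,$$
where $T\cong\z/(3,d)$ and $A$ is an elementary abelian $2$-group. We claim:
\begin{itemize}
\item[(i)] $A$ is central in $\e(M)$;
\item[(ii)] every coset of $\e_0(M)$ contains an element with square $1$.
\end{itemize}
Granting this, $\e(M)/T$ has exponent $2$. It acts on $T$ through a character which is non-trivial if $T\ne0$. So $\e(M)$ is the product of $D_{2(3,d)}$ and an elementary abelian $2$-group. The groups in the theorem have this form too, and the orders agree by Lemma \ref{lem:order}.

By \eqref{eq:conj}, diffeomorphisms centralize $A$. If $d\ne0$, the non-trivial coset contains a diffeomorphism. This gives (i), and Proposition \ref{prop:inv} gives (ii). If $d=0$ and $M$ is non-spin, we may take $M$ to be the sphere bundle of $\mathcal O(1)\oplus\mathbb R^3$ over $\cp^1$. Complex conjugation and a reflection of $\mathbb R^3$ generate a group $(\z/2)^2$ of diffeomorphisms acting faithfully on homology. This gives both claims.

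There remains the case where $M$ is spin, $d=0$ and $l$ is odd. The group $\pi_5(S^2\vee S^4)$ is generated by $\eta^3$, by the Whitehead product $\omega$ of the inclusions $i_2$ and $i_4$, and by $i_4\eta$. Since $Sq^2y=0$ and $M\not\simeq S^2\times S^4$, the top cell of $M$ is attached by $\omega+\eta^3$.

Give $S^2\times S^4$ the involution $S^{1,1}\times S^{3,1}$ or $S^{0,2}\times S^{3,1}$. Choose a small invariant disk $D$ about a fixed point which meets $S^2\times\{\infty\}$ only in the base point, lying on $\partial D$. Then $\partial D$ is $S^{3,2}$ or $S^{2,3}$, respectively. In the two cases, $\eta^3$ is represented by the equivariant maps
$$h\circ\Sigma h'\circ\Sigma^2h'\colon S^{3,2}\to S^{1,1},\qquad h'\circ\Sigma h'\circ\Sigma k\colon S^{2,3}\to S^{0,2}.$$
Remove the interior of $D$, and reattach $D$ by the sum of the inclusion of $\partial D$ and this map to $S^2\times\{\infty\}$. We obtain two complexes homotopy equivalent to $M$, with involutions acting on $(H_2,H_4)$ by $(-1,-1)$ and $(1,-1)$. Together with Proposition \ref{prop:inv} this proves (ii).

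Let $\mathbf s$ be one of these involutions. The group $\e(M)$ is generated by $\e_0(M)$, a diffeomorphism and $\mathbf s$, so for (i) it is enough to show that $\mathbf s$ centralizes $A$. Define $\mathbf r$ as before, over an invariant disk in $S^4$ disjoint from the projection of $D$, and extend it by the identity. The conjugate $\mathbf s\mathbf r\mathbf s^{-1}$ is supported over the same disk and is again given by the generator of $\pi_4SU(2)$. So $\mathbf s$ commutes with $\mathbf r$ up to homotopy.

By Hilton's theorem, $\pi_6(S^2\vee S^4)$ is generated by $\xi$, $\zeta\eta$, $\omega\eta$ and $[i_2,\omega]$. In $M$ we have $\omega=\eta^3$, so the last two become multiples of $\xi$. Hence $\mathbf a$, $\mathbf e$ and $\mathbf r$ generate $\e_0(M)$, and $A=\langle\mathbf a^3,\mathbf e,\mathbf r\rangle$. By \eqref{eq:pinch}, $\mathbf s$ normalizes $\langle\mathbf a\rangle$, so it commutes with $\mathbf a^3$. This proves (i), and with it the theorem. \qed

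\end{document}
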